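\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ee}{\mathrm{e}}

\title{\scshape Short proofs of modularity bounds for $3$-regular graphs and random graphs with given degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lichev and Mitsche confirmed a conjecture of McDiarmid and Skerman by showing that a random $3$-regular graph asymptotically almost surely has modularity at least $0.667026$. Their proof follows a multi-phase exploration with the differential equation method. We give a short deterministic proof, based on breadth-first search, that \emph{every} sufficiently large $3$-regular graph has modularity greater than $0.6671$.

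We also give short proofs of the two other theorems in their paper. The upper bound for random $3$-regular graphs is obtained with the constant $0.78994$. For bounded degree sequences, the supercritical bound follows from a deterministic statement, and the subcritical constant is found in closed form.
\end{abstract}

\section{Introduction}

Modularity was proposed by Newman and Girvan~\cite{NG} as a score for divisions of a network into communities, and many clustering algorithms try to maximize it. To interpret such a score, one needs to know how large it can be in graphs with no planted structure. Random $3$-regular graphs are a basic test case.

Let $G=(V,E)$ have $n$ vertices and $m\ge1$ edges. For $A\subseteq V$, let $e(A)$ count the edges inside $A$ and let $\vol(A)$ be the degree sum of $A$. A partition $\mathcal A$ of $V$ has score
\[
q(\mathcal A)=\frac1m\sum_{A\in\mathcal A}e(A)-\frac1{4m^2}\sum_{A\in\mathcal A}\vol(A)^2,
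\]
whose second term is called the \emph{degree tax}. The \emph{modularity} $q^*(G)$ is the largest score of a partition. We write $G_3(n)$ for a uniformly random $3$-regular graph on $n$ vertices ($n$ even), and \emph{a.a.s.}\ for ``with probability tending to $1$ as $n\to\infty$''.

The main theorem of Lichev and Mitsche~\cite[Theorem~1.1]{LM} says that a.a.s.\ $q^*(G_3(n))\ge0.667026$. It is contained in the following statement, which involves no randomness.

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$, every $3$-regular graph $G$ on $n$ vertices satisfies $q^*(G)>0.6671$.
\end{theorem}

They complement their result with the upper bound $0.789998$, which we recover as well.

\begin{theorem}\label{thm:upper}
A.a.s.\ $q^*(G_3(n))\le0.78994$.
\end{theorem}

Their third theorem concerns more general degrees. Fix $\Delta$, and let $G(n)$ be a uniformly random graph on $n$ vertices with prescribed degrees in $\{1,\dots,\Delta\}$, where the proportion of vertices of degree $i$ tends to $p_i$. Put $M=\sum_i ip_i$ and $Q=\sum_i i(i-2)p_i$. Let $CC(G)$ denote the set of components of a graph $G$.

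\begin{theorem}\label{thm:general}
The following hold.
\begin{enumerate}
\item If $Q<0$, then $Mn\,(1-q^*(G(n)))$ converges in probability to $c=4M/|Q|-2$.
\item If $Q>0$, then there is $\varepsilon>0$ such that a.a.s.\ $q^*(G(n))\ge 2(1-\mu)/M+\varepsilon$, where $\mu$ is the limit in probability of $|CC(G(n))|/n$.
\end{enumerate}
\end{theorem}

\begin{remark}
In~\cite[Theorem~1.3]{LM} the constant $c$ is given as a multiple series. We identify the two expressions in Remark~\ref{rem:series}.
\end{remark}

\noindent\textbf{Related work.}
McDiarmid and Skerman~\cite{MS} proved that all $3$-regular graphs have modularity at least $2/3-O(n^{-1/2})$, and that a.a.s.\ $q^*(G_3(n))<0.804$; see also~\cite{OPR}. They conjectured that the random graph beats $2/3$ by a constant. The survey~\cite{MSsurvey} records the bounds of~\cite{LM} and outlines their proofs. We know of no other proof of the conjecture, and of no earlier constant improvement on $2/3$ valid for all large $3$-regular graphs.

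Several ideas below are borrowed. The plan for the lower bound comes from~\cite{LM}: make a small set dense by attaching short paths, absorb the vertices with two neighbors in it, and cut the rest into small trees as in~\cite{MS,OPR}. So does the plan of bounding the modularity from above by a first moment argument for a locally optimal set. Lemma~\ref{lem:cut} is standard. Lemma~\ref{lem:bfs} is the argument behind the Moore bound, started from a set instead of a vertex. The principle that surplus edges force small dense subgraphs is familiar from work on girth and its generalizations~\cite{AHL,Wagner}. The subcritical computation combines the resolution limit of Fortunato and Barth\'elemy~\cite{FB} with the branching process approach to susceptibility, for which see Janson~\cite{Jsus}.

\medskip
\noindent\textbf{Overview of the proofs.}
The argument in~\cite{LM} counts the short paths that a random graph offers, and so it has to track the distribution of the unexplored graph through several phases. Our observation is that it suffices to find one path at a time, and that a short one always exists: otherwise the breadth-first layers around the current set would keep doubling and would not fit into the graph. The remainder of the graph is then handled by choosing the dense set extremally, with no need for a connectivity theorem.

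For Theorem~\ref{thm:upper}, a single count of subdivided $3$-regular multigraphs treats sets of all sizes, and the optimization reduces to a quadratic equation. In the supercritical regime we build many small dense sets and attach the other vertices to them along a forest. This avoids any analysis of the $2$-core.

\medskip
\noindent\textbf{Notation.}
The \emph{excess} of a vertex set $A$ is
\[
x(A)=e(A)-|A|.
\]
For disjoint sets $A$ and $B$, the number of edges between them is $e(A,B)$. Logarithms are natural.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains the tools. Sections~\ref{sec:lower}, \ref{sec:upper} and~\ref{sec:general} prove Theorems~\ref{thm:lower}, \ref{thm:upper} and~\ref{thm:general}, respectively, and are independent of each other. The whole proof of Theorem~\ref{thm:lower} consists of Lemmas~\ref{lem:cut} and~\ref{lem:bfs} and Section~\ref{sec:lower}; it uses no outside result. Section~\ref{sec:discussion} has closing comments.

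\section{Preliminaries}\label{sec:prelim}

\subsection*{Graph theoretic preliminaries}

\begin{lemma}\label{lem:cut}
Let $w$ and $\Delta$ be positive integers. From a forest with at most $n$ vertices and maximum degree at most $\Delta$, one can delete at most $n/w$ edges so that each remaining tree has at most $\Delta w$ vertices.
\end{lemma}

\begin{proof}
While some tree has more than $\Delta w$ vertices, root it and take a deepest vertex $v$ whose subtree has at least $w$ vertices. This subtree has at most $1+\Delta(w-1)\le\Delta w$ vertices, so $v$ is not the root. Delete the edge from $v$ to its parent. Each deletion sets aside at least $w$ vertices, which are never touched again.
\end{proof}

\begin{lemma}\label{lem:bfs}
Let $A$ be a vertex set in a graph $H$, let $r\ge1$ be an integer, and let $B_i$ be the set of vertices at distance at most $i$ from $A$. At least one of the following holds:
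\begin{enumerate}
\item[(a)] the excess of $A$ can be increased by adding at most $2r-1$ vertices to it;
\item[(b)] $x(B_i)=x(A)$ and $|B_{i+1}|=|B_i|+e(B_i,V(H)\setminus B_i)$ for all $0\le i<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each vertex of $B_r\setminus A$ a \emph{parent}, namely a neighbor closer to $A$, and call the edge between them its \emph{parent edge}. Suppose that some edge $uv$ with $u\in B_{r-1}$ is neither inside $A$ nor a parent edge. Add $u$, $v$ and all their ancestors to $A$. There are at most $(r-1)+r$ new vertices. Each brings its own parent edge, and $uv$ is one more new edge, so (a) holds.

Otherwise, for $i<r$, the edges inside $B_i$ are those inside $A$ and the parent edges of the vertices of $B_i\setminus A$. The edges leaving $B_i$ are the parent edges of the vertices of $B_{i+1}\setminus B_i$. This gives (b).
\end{proof}

\subsection*{Probabilistic preliminaries}

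These are needed only for Theorems~\ref{thm:upper} and~\ref{thm:general}. In the \emph{configuration model}, each vertex carries as many half-edges as its prescribed degree, and the half-edges are paired uniformly at random. Conditioned on being simple, the resulting multigraph is uniform. For bounded degrees it is simple with probability bounded away from $0$~\cite{Jsimple}, so a.a.s.\ statements pass to the uniform model.

We also use the law of large numbers for the giant component, due to Molloy and Reed~\cite{MR}, in the following form.

\begin{theorem}[{\cite[Theorem~2.3]{JL}}]\label{thm:giant}
Suppose that $Q>0$ and $p_1>0$, and let $g(z)=\sum_ip_iz^i$. There is a unique $\xi\in(0,1)$ with $g'(\xi)=M\xi$. The numbers of vertices and edges in the largest component of $G(n)$, divided by $n$, converge in probability to $1-g(\xi)$ and $M(1-\xi^2)/2$, respectively.
\end{theorem}

\section{Lower bound for all $3$-regular graphs}\label{sec:lower}

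Let $G=(V,E)$ be $3$-regular, with $n$ vertices and $n$ large. Counting degrees shows that every $A\subseteq V$ satisfies
\begin{equation}\label{eq:boundary}
e(A,V\setminus A)=|A|-2x(A).
\end{equation}

\begin{lemma}\label{lem:dense}
There is a set $A\subseteq V$ with $|A|=0.03n+O(1)$ and $x(A)\ge0.00201n$.
\end{lemma}

\begin{proof}
Suppose that $A\ne V$ and $x(A)\ge j$ for an integer $j<|A|/2$. Then we can add a vertex to $A$ and keep $x(A)\ge j$. Indeed, if an edge leaves $A$, add its other end; if none does, then $x(A)=|A|/2>j$ by~\eqref{eq:boundary}, and any vertex will do. We call this \emph{padding}.

Start with one vertex and pad it to a set $A$ of size $\lceil n/200\rceil$ with $x(A)\ge-1$. Then enlarge $A$ in steps until $|A|\ge0.03n$. A step adds exactly $2r-1$ vertices, where $r$ depends on the current size:
\[
\begin{array}{c|ccc}
|A|/n&[0.005,\,0.01)&[0.01,\,0.02)&[0.02,\,0.03)\\\hline
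r&8&7&6
\end{array}
\]
In all three ranges, $2^r|A|\ge1.28n$.

We claim that the steps can be chosen so that $x(A)\ge j-1$ after $j$ of them. Assume that $j$ steps have been made, so that $j<|A|/11$. If already $x(A)\ge j$, the next step is just padding. Otherwise $x(A)=j-1<|A|/11$, and we apply Lemma~\ref{lem:bfs}. In case (b), identity~\eqref{eq:boundary} gives $|B_{i+1}|=2|B_i|-2x(A)$ for all $i<r$, whence
\[
|B_r|=2^r|A|-(2^{r+1}-2)\,x(A)\ge\frac9{11}\,2^r|A|\ge\frac9{11}\cdot1.28n>n.
\]
This is impossible, so (a) holds. Thus we reach $x(A)\ge j$ by adding at most $2r-1$ vertices, and we complete the step by padding. This proves the claim.

The total number of steps is
\[
\left(\frac{0.005}{15}+\frac{0.01}{13}+\frac{0.01}{11}\right)n+O(1),
\]
and the coefficient of $n$ exceeds $0.002011$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Among all subsets of $V$, choose $A$ to maximize
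\[
\varphi(A)=\frac{2x(A)}{3n}-\frac{|A|^2}{n^2},
\]
and put $a=|A|/n$. By Lemma~\ref{lem:dense}, $\varphi(A)\ge0.00134-0.0009-o(1)=0.00044-o(1)$. By~\eqref{eq:boundary}, $\varphi(A)\le a(1/3-a)$, and this forces $a<0.333$.

If a vertex outside $A$ had at least two neighbors in $A$, adding it would raise $\varphi$ by at least $(2/3-2a-1/n)/n>0$. Hence $G-A$ has minimum degree at least $2$, and each of its components has at least as many edges as vertices.

Let $w=\lceil\sqrt n\rceil$. We take $A$ as one part, and each component of $G-A$ with at most $3w$ vertices as another. There are at most $n/w$ further components. Choose a spanning tree in each, apply Lemma~\ref{lem:cut} to this forest, and take the resulting trees as parts. The parts other than $A$ have at most $3w$ vertices each, and together they contain at least $n-|A|-2n/w$ edges. Therefore
\[
q^*(G)\ge\frac2{3n}\left(e(A)+n-|A|-\frac{2n}w\right)-a^2-\frac{3w}n=\frac23+\varphi(A)-O(n^{-1/2}).
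\]
Since $2/3+0.00044>0.6671$, the theorem follows.
\end{proof}

\section{Upper bound for random $3$-regular graphs}\label{sec:upper}

Let $\lambda=0.1849$, so that $2(1+\lambda)/3<0.78994$. Call a subgraph with $s$ vertices and $s+k$ edges \emph{bad} if
\begin{enumerate}
\item[(i)] $k>\lambda s+3s^2/(2n)$;
\item[(ii)] it is a subdivision of a $3$-regular multigraph, which then has $2k$ vertices and $3k$ edges;
\item[(iii)] in case $s\ge0.006n$, each edge of that multigraph is subdivided at most four times.
\end{enumerate}

\begin{lemma}\label{lem:bad}
For large $n$, a $3$-regular graph $G$ on $n$ vertices with $q^*(G)>2(1+\lambda)/3$ has a bad subgraph.
\end{lemma}

\begin{proof}
Put $\psi(A)=x(A)-\lambda|A|-3|A|^2/(2n)$. Every partition satisfies
\[
q(\mathcal A)=\frac{2(1+\lambda)}3+\frac2{3n}\sum_{A\in\mathcal A}\psi(A).
\]
So a set $A$ maximizing $\psi$ has $\psi(A)>0$, which is (i) for $G[A]$. By maximality, deleting vertices from $A$ must strictly decrease its excess. Hence $G[A]$ has no vertex of degree at most $1$ and no component that is a cycle, which gives (ii). Finally, deleting five consecutive subdividing vertices would change $\psi$ by $-1+5\lambda+15s/n-O(1/n)$. This is positive when $s\ge0.006n$, which gives (iii).
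\end{proof}

Fix $s$ and $k$ satisfying (i) and $2k\le s$, and set
\[
u=\frac ks,\qquad y=\frac{2k}n,\qquad
P=\begin{cases}2&\text{if }s<0.006n,\\31/16&\text{otherwise,}\end{cases}\qquad
\theta=\frac y{1-y}\cdot\frac{P^3}{\ee}\cdot4^{1/u-2}.
\]
Then $\lambda<u\le1/2$, and (i) reads $y<Y(u):=\frac43u(u-\lambda)$. In particular, $y<0.22$.

\begin{lemma}\label{lem:count}
In the configuration model, the expected number of bad subgraphs with parameters $s$ and $k$ is $O(\theta^k)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Choose the $2k$ vertices of degree $3$. Then choose, in $(6k-1)!!$ ways, which of their half-edges are joined by paths. Next choose the numbers $\ell_1,\dots,\ell_{3k}$ of inner vertices on these paths, which sum to $s-2k$. Since $\sum_\ell2^{-\ell}=P$ over the permitted values of $\ell$, there are at most $2^{s-2k}P^{3k}$ choices for them. Last, list the inner vertices in order, each with one of $6$ choices of entering and leaving half-edges. This prescribes $s+k$ pairs of half-edges, so the expectation is at most
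\[
\frac{(6k-1)!!}{(2k)!}\;P^{3k}\,12^{s-2k}\;\frac{\prod_{i=0}^{s-1}(n-i)}{\prod_{j=0}^{s+k-1}(3n-2j-1)}.
\]
By Stirling's formula, the first fraction is $O((54k/\ee)^k)$. In the last fraction, match the index $i$ with $j=i$ if $i<2k$, and with $j=i+k$ otherwise. Each matched quotient is at most $1/3$, except for $i\in\{0,2k\}$, where it is at most $1/2$. The $k$ unmatched factors, with $2k\le j<3k$, are all at least $3n-6k$. So the last fraction is $O(3^{-s-k}(n-2k)^{-k})$. Multiplying these bounds gives $O(\theta^k)$.
\end{proof}

\begin{lemma}\label{lem:theta}
We have $\theta<0.996$.
\end{lemma}

\begin{proof}
If $s<0.006n$, then $y<0.012u\le0.006$. As $u\,4^{1/u}$ decreases on $(0,1/2]$,
\[
\theta\le\frac{0.012\lambda}{0.994}\cdot\frac8{\ee}\cdot4^{1/\lambda-2}<0.75.
\]
Otherwise $P^3/\ee<2.676$, so $\theta\le h(u)/(1-Y(u))$ with $h(u)=2.676\,Y(u)\,4^{1/u-2}$. The derivative $h'(u)$ has the sign of $2u^2-(\lambda+\log4)u+\lambda\log4$, whose roots are $u_0=0.23115\ldots$ and $0.554\ldots$\,. Thus $h$ increases on $(\lambda,u_0]$ and decreases on $[u_0,1/2]$, while $Y$ increases throughout. This yields the following bounds:
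\[
\begin{array}{c|ccc}
u&(\lambda,1/4]&[1/4,1/3]&[1/3,1/2]\\\hline
\text{bound on }h&h(u_0)<0.96&h(1/4)<0.93&h(1/3)<0.71\\
\text{bound on }Y&Y(1/4)<0.022&Y(1/3)<0.066&Y(1/2)<0.22
\end{array}
\]
In each column, $h/(1-Y)<0.996$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $u>\lambda$ and $y<0.22$, we also have $\theta\le Kk/n$ for an absolute constant $K$. By (i), each $k\ge1$ admits fewer than $6k$ values of $s$. So the expected number of bad subgraphs is
\[
O\Big(\sum_{k\ge1}k\,\min\{0.996,\,Kk/n\}^k\Big),
\]
which tends to $0$ by dominated convergence. Markov's inequality and Lemma~\ref{lem:bad} finish the proof.
\end{proof}

\section{More general degree sequences}\label{sec:general}

\subsection{The subcritical regime}

\begin{proof}[Proof of point 1 of Theorem~\ref{thm:general}]
We work in the configuration model, denote the multigraph by $G$, and note that $2m=(M+o(1))n$. Let $Z$ be the number of edges in the component of a uniformly random half-edge. Explore this component from the vertex of that half-edge, pairing one open half-edge at each step. The number of open half-edges changes by $i-2$ when a new vertex of degree $i$ is reached, and by $-2$ otherwise. For a small constant $\delta>0$, the conditional mean of this change during the first $\delta n$ steps is $Q/M+O(\delta)+o(1)\le Q/(2M)<0$. Azuma's inequality gives constants $K,\kappa>0$ with
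\begin{equation}\label{eq:tail}
\mathbb P(Z>t)\le K\ee^{-\kappa t}
\end{equation}
for $t\le\delta n$. Since $Z\le\Delta n$, this holds for all $t$ after adjusting the constants. In particular, a.a.s.\ every component has at most $\log^2n$ edges.

On this event the partition into components is optimal. Indeed, splitting a part along components never lowers the score, whereas splitting a component $C$ loses at least $1/m$ in the first term and saves at most $e(C)^2/m^2<1/m$ in degree tax. Hence a.a.s.
\begin{equation}\label{eq:sub}
m\,(1-q^*(G))=\frac1m\sum_{C\in CC(G)}e(C)^2=\mathbb E[Z\mid G].
\end{equation}

Let $N$ be the total number of vertices in two independent Galton--Watson trees in which a vertex has $i-1$ children with probability $ip_i/M$. The mean number of children is $1+Q/M<1$, so $\mathbb EN=2M/|Q|$. Define $Z'$ like $Z$, in the same graph but from an independent half-edge. In any bounded number of steps, the two explorations a.a.s.\ meet only new vertices, whose degrees are asymptotically independent with law $(ip_i/M)_i$. Growing one tree from each end of a starting edge, we see that $(Z,Z')$ converges in distribution to a pair of independent copies of $N-1$. By~\eqref{eq:tail}, both $Z$ and $ZZ'$ are uniformly integrable. Therefore the first two moments of $\mathbb E[Z\mid G]$, which are $\mathbb EZ$ and $\mathbb E[ZZ']$, tend to $\mathbb EN-1$ and $(\mathbb EN-1)^2$. By Chebyshev's inequality, the right side of~\eqref{eq:sub} converges in probability to $2M/|Q|-1=c/2$.
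\end{proof}

\begin{remark}\label{rem:series}
Let $S_t$ be a sum of $t$ independent copies of the number of children. Dwass's formula~\cite{Dwass} states that $\mathbb P(N=t)=\frac2t\,\mathbb P(S_t=t-2)$, so
\[
c=2\,\mathbb E[N-1]=\sum_{t\ge2}\frac{4(t-1)}t\,\mathbb P(S_t=t-2).
\]
Expanding each probability as a multinomial sum gives the series in~\cite{LM}, with indices running over the nonnegative integers.
\end{remark}

\subsection{The supercritical regime}

Here the only property of $G(n)$ that matters is that it has a set of linear excess.

\begin{theorem}\label{thm:det}
For every $\Delta$ and $\eta\in(0,1]$ there is $\varepsilon>0$ such that the following holds for large $n$. If $G$ has $n$ vertices, $m$ edges, maximum degree at most $\Delta$ and a vertex set of excess at least $2\eta n$, then
\[
q^*(G)\ge\frac{n-|CC(G)|}m+\varepsilon.
\]
\end{theorem}

\begin{proof}[Proof of point 2 of Theorem~\ref{thm:general} assuming Theorem~\ref{thm:det}]
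As $Q>0$, some $p_i$ with $i\ge3$ is positive. If $p_1=0$, then $M>2$, and the whole vertex set has excess $(M/2-1+o(1))n$. If $p_1>0$, then by Theorem~\ref{thm:giant} the excess of the largest component, divided by $n$, converges in probability to
\[
\frac{M(1-\xi^2)}2-1+g(\xi)=\int_\xi^1\big(Mz-g'(z)\big)\,dz.
\]
This is positive, because the integrand is strictly concave and vanishes at both endpoints. In either case Theorem~\ref{thm:det} applies a.a.s.\ with a fixed $\eta>0$, and $(n-|CC(G(n))|)/m$ converges in probability to $2(1-\mu)/M$.
\end{proof}

To prove Theorem~\ref{thm:det}, fix an integer $r\ge1/\eta$ so large that
\[
(1+\eta/2)^r>r^4\qquad\text{and}\qquad\beta:=\frac{\eta}{8\Delta r}-\frac{1+3\Delta^2}{r^2}>0,
\]
and let $n$ be large in terms of $r$. The next lemma plays the role of Lemma~\ref{lem:dense}.

\begin{lemma}\label{lem:small}
Every vertex set $X$ of $G$ with $x(X)\ge\eta n$ contains a nonempty set $A$ with $|A|\le5n/r^4$ and $x(A)\ge|A|/(8r)$.
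\end{lemma}

\begin{proof}
Let $t=\lceil n/r^5\rceil$, so that $t\ge2$ and $4rt\le5n/r^4$. Let $U\subseteq X$ be a minimal nonempty set with $x(U)\ge\eta|U|$. If $|U|\le4rt$, take $A=U$. Otherwise we work in $H=G[U]$. By minimality, $H$ is connected, and the number of edges of $H$ meeting a nonempty set $B\subseteq U$ is $e(U)-e(U\setminus B)\ge(1+\eta)|B|$.

Start with a connected set $A\subseteq U$ of size $2rt$. We make $t$ steps, each adding exactly $2r$ vertices, so that $x(A)\ge j-1$ after $j$ steps. Adding a neighbor never lowers the excess. So it suffices to show that case (a) of Lemma~\ref{lem:bfs} holds when, after $j<t$ steps, $x(A)=j-1$. At such a moment $x(A)\le|A|/(2r)\le\eta|A|/2$. In case (b) we would have, for all $i<r$,
\[
(1+\eta)|B_i|\le e(B_i)+e(B_i,U\setminus B_i)=|B_{i+1}|+x(A)\le|B_{i+1}|+\frac\eta2|B_i|.
\]
Then $|B_r|\ge(1+\eta/2)^r\cdot2rt>n$, a contradiction. After the last step, $|A|=4rt$ and $x(A)\ge t-1\ge t/2=|A|/(8r)$.
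\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
From the given set, remove disjoint sets $A_1,\dots,A_k$ supplied by Lemma~\ref{lem:small} until the excess of what is left drops below $\eta n$. Let $S$ be their union. Removing one vertex lowers the excess by at most $\Delta$, so $|S|\ge\eta n/\Delta$ and $\sum_ix(A_i)\ge\eta n/(8\Delta r)$.

Take as roots the vertices of $S$ and one vertex from each component of $G$ that misses $S$. Join every other vertex to a neighbor closer to the set of roots. This gives a spanning forest with at least $n-|S|-|CC(G)|$ edges, in which each tree has at most one vertex of $S$. Cut it by Lemma~\ref{lem:cut} with $w=r^2$. For each $i$, merge the trees meeting $A_i$ into one part, and let each remaining tree be a part of its own.

The parts contain the surviving forest edges and, in addition, the edges inside the sets $A_i$. These number at least
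\[
\Big(n-|S|-|CC(G)|-\frac n{r^2}\Big)+\Big(|S|+\sum_ix(A_i)\Big)\ge n-|CC(G)|+\frac{\eta n}{8\Delta r}-\frac n{r^2}.
\]
Each part has at most $\Delta r^2\cdot5n/r^4$ vertices, and hence volume at most $5\Delta^2n/r^2$. The degree tax is at most the largest volume divided by $2m$, so it is below $3\Delta^2n/(r^2m)$. Thus $q^*(G)\ge(n-|CC(G)|+\beta n)/m$, and we may take $\varepsilon=2\beta/\Delta$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorems~\ref{thm:lower} and~\ref{thm:det} show that the gain over the spanning forest bound is not a feature of random graphs: for bounded degrees, it is forced by any set of linear excess. The constant $0.6671$ was chosen to keep the arithmetic short, and starting Lemma~\ref{lem:dense} at smaller scales improves it slightly. We do not determine the typical value of $q^*(G_3(n))$, nor whether it is asymptotically the minimum over all $3$-regular graphs, a question raised in~\cite{MS}. As in~\cite{LM}, the critical case $Q=0$ is not treated.

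\end{document}
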